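\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf THE ARITHMETICAL RANK OF 2-LINEAR IDEALS\\ AND OF LINEARLY JOINED VARIETIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\sc Abstract.} Morales proved that the arithmetical rank of a $2$-regular union of linear spaces is the projective dimension of its coordinate ring. We remove the hypothesis that the components are linear. Let $S$ be a polynomial ring over an algebraically closed field of any characteristic.
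\begin{itemize}
\item We compute the arithmetical rank of every homogeneous ideal $\I\subset S$ of regularity at most $2$. If $\J_1,\dots,\J_l$ are its minimal primes, then
\[\ara\I=\max\{\pd(S/\rad\I),\ \ara\J_1,\dots,\ara\J_l\},\]
and every term on the right is explicit.
\item We deduce which of these ideals are set-theoretic complete intersections, and we compute the arithmetical rank of the ideal of $2$-minors of a matrix of linear forms with two rows.
\item We bound the arithmetical rank of an arbitrary linearly joined union of varieties. When the components are set-theoretic complete intersections in their spans, the bound is within one of the true value.
\end{itemize}}

\section{Introduction}

Let $S$ be a polynomial ring in $n$ variables over an algebraically closed field $K$. The arithmetical rank $\ara\I$ of an ideal $\I\subset S$ is the least number of polynomials, homogeneous or not, that have the same zero set as $\I$. We are concerned with homogeneous ideals of Castelnuovo--Mumford regularity at most $2$, among them all ideals with a $2$-linear resolution. Eisenbud, Green, Hulek and Popescu \cite{eghp} showed that their zero sets are exactly the linearly joined unions of varieties of minimal degree.

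When all the components are linear spaces, Morales \cite{mo} proved that the radical ideal $\J$ of the union satisfies $\ara\J=\pd(S/\J)$. Barile and Terai \cite{bt} gave another proof for monomial ideals. The irreducible case is also known. It is due to Verdi \cite{ve} for rational normal curves, to Bruns and Schw\"anzl \cite{bs} for Segre varieties, to B\u adescu and Valla \cite{bv} for all smooth scrolls (for homogeneous equations), and to Gattazzo and Barile for the Veronese surface (see \cite{ba1}). Here the arithmetical rank can exceed the projective dimension.

For reducible sets with nonlinear components the earlier results are partial. Barile \cite{ba2,ba3} treated special families. Morales \cite{mo2} extended his equality to certain unions of linear spaces and cones over rational normal curves. For other scrolls he obtained, under a condition on their position, an upper bound with an error term for each component. Bolognini, Caminata, Macchia and Mostafazadehfard \cite{bcmm} settled several classes of matrices with two rows. Theorem \ref{main} gives the exact value in all cases.

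The first part of the paper, Section 2, shows how to glue the equations of two arbitrary linearly joined sets. We iterate a determinant construction of Barile and Terai \cite{ba4,bt} from each of the two sides and take a general combination of the results. The unwanted zeros are then disjoint from the set to be defined, and a theorem of Boraty\'nski \cite{bo} removes them. This may use one equation too many. In the second part, Sections 3 and 4, we save that equation for varieties of minimal degree. The idea is to keep, throughout the induction, one equation that vanishes on a prescribed auxiliary set.

\section{Linearly joined varieties}

We replace projective sets by their affine cones, so \emph{all dimensions are affine}. The linear span of $X$ is $\spn X$. For tuples $x=(x_1,\dots,x_p)$ and $y=(y_1,\dots,y_q)$ in a ring, $(x)$ is the ideal generated by $x$ and $V(x)$ is its zero set. We write $xy$ for the family of all products $x_iy_j$, and we put $x^{[N]}=(x_1^N,\dots,x_p^N)$, $x_{\le j}=(x_1,\dots,x_j)$ and $x_{>j}=(x_{j+1},\dots,x_p)$.

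\begin{definition}[\cite{eghp}]
A cone $X\subset K^n$ is \emph{linearly joined} if its irreducible components can be ordered $X_1,\dots,X_l$ so that
\[L_k:=X_k\cap(X_1\cup\dots\cup X_{k-1})=\spn{X_k}\cap\spn{X_1\cup\dots\cup X_{k-1}}\qquad(2\le k\le l).\]
We call the linear spaces $L_k$ the \emph{junctions}.
\end{definition}

Being irreducible, $L_k$ lies in some $X_i$ with $i<k$. Joining $X_k$ to one such $X_i$ gives a tree whose edges are labelled by the junctions.

\begin{lemma}\label{tree}
\begin{enumerate}
\item The union of the components in a subtree is linearly joined, and its junctions are the labels of that subtree.
\item If $Y$ is a leaf and $X'$ is the union of the other components, then $\spn{X'}\cap\spn Y=X'\cap Y$ is the junction at $Y$.
\item $\spn{X_i}\cap\spn{X_j}\subset X_i$ for $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $\spn X$ is obtained from $\bigoplus\spn{X_i}$ by identifying the two copies of each junction. So when an edge is removed, the spans of the two halves meet exactly in its junction. That junction lies in the components at both ends of the edge. The three assertions follow.
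\end{proof}

Let $\J$ be the ideal of $X$ and $\Q$ that of $\bigcup\spn{X_i}$. For $l\ge2$ put $r=\min\dim L_k$. By \cite[\S2.2]{mo}, $\depth S/\Q=r+1$, and also $\depth S/\J=r+1$ if all $X_i$ are Cohen--Macaulay. The connectedness dimension of $X$ is $r$ by \cite[\S2.4]{mo}, and it is at least $n-\ara\J-1$ by \cite[19.5.3]{brs}. Hence
\begin{equation}\label{conn}
\ara\J\ \ge\ n-r-1=\pd(S/\Q).
\end{equation}

\subsection{Isolating equations}

\begin{definition}
A tuple $h$ \emph{isolates} a closed set $T$ if $V(h)$ is the disjoint union of $T$ and another closed set.
\end{definition}

\begin{lemma}[Boraty\'nski \cite{bo}]\label{bor}
If $m$ polynomials isolate $T\subset K^n$, then $T$ is the zero set of $m$ polynomials.
\end{lemma}

\begin{proof}
We recall the argument. Let $V(h)=T\sqcup Z$ with $m\ge1$, and let $e$ be a polynomial equal to $0$ on $T$ and to $1$ on $Z$. The row $h$ is unimodular over $S_{e(1-e)}$. By Suslin's theorem \cite{su}, $h'=(h_1^{(m-1)!},h_2,\dots,h_m)$ is then the first row of an invertible matrix over that ring. Use this matrix to glue the free modules of rank $m$ over $S_e$ and $S_{1-e}$. The sections $(1,0,\dots,0)$ and $h'$ glue to a section with zero set $T$. The glued module is projective, hence free by the Quillen--Suslin theorem.
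\end{proof}

Let $R$ be a finitely generated $K$-algebra, and let $h,x,y$ be tuples in $R$. By a \emph{bad arc} we mean a $K$-homomorphism $R\to K[[\tau]]$ that kills $h$ and for which
\[\sigma=\min_i\ord x_i,\qquad \rho=\min_j\ord y_j\]
are finite and not both zero. If there is no bad arc, then $h$ isolates $V(h,xy)$. Indeed, suppose a component of $V(h)$ meets $V(xy)$ without lying in it. Then it contains an irreducible curve with the same property, and a branch of that curve is a bad arc. The order of a tuple along an arc means the least order of its members.

\subsection{Gluing equations}

The induction step in the next lemma is the construction of \cite{ba4,bt}.

\begin{lemma}\label{oneside}
Let $x=(x_1,\dots,x_p)$, $y=(y_1,\dots,y_q)$ and the entries of a $p\times p$ matrix $A$ be indeterminates, with $p,q\ge1$. There is a tuple $U(x,y,A)$ of $p+q$ polynomials in the ideal $(x)$ such that $V(U)=V(Ax,xy)$. One member of $U$ lies in $(y_q)$. Another lies in $(x_p,(Ax)_p)$ and is nonzero for $A=0$.
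\end{lemma}

\begin{proof}
Put $M_0=A$, $f^{(0)}=Ax$, and for $1\le k\le q$
\[M_k=y_k\,\mathrm{Id}+\diag(f^{(k-1)})M_{k-1},\qquad f^{(k)}=M_kx,\qquad D_k=\det M_k-y_k^p.\]
Thus $f_i^{(k)}=y_kx_i+(f_i^{(k-1)})^2$ and $D_k\in(f^{(k-1)})\subset(x)$. At a zero of $f^{(k)}$ and $D_k$ with $x\ne0$ we have $\det M_k=0$, so $y_k=0$ and $f^{(k-1)}=0$. Therefore $V(f^{(k)},D_k)=V(f^{(k-1)},y_kx)$, and so
\[V(f^{(q)},D_1,\dots,D_q)=V(Ax,xy).\]
To obtain $U$, replace $D_q$ by $D_q^2-(\det M_{q-1})^2\prod_if_i^{(q)}$, which lies in $(y_q)$. The other member required is $f_p^{(q)}$.
\end{proof}

\begin{lemma}\label{glue}
Let $\xi,F\in R^p$ and $\eta,G\in R^q$, with $p,q\ge1$. Assume that $F$ and $G$ vanish on $V(\xi,\eta)$. Then $T=V(F,\eta)\cup V(\xi,G)$ is isolated by $p+q$ elements.

Let $\Sigma$ be a closed set such that some $\eta_i$ vanishes on $\Sigma$ and some $G_j$ vanishes on $\Sigma\cap V(\xi)$. Then one of the $p+q$ elements can be chosen to vanish on $\Sigma$. In particular, one of them can be chosen to vanish on $V(\eta)$ or, by symmetry, on $V(\xi)$.
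\end{lemma}

\begin{proof}
We may raise the members of $F$ and $G$ to powers, change $F$ modulo $(\eta)$, and change $G$ modulo $(\xi)$. So we may assume that $F\subset(\xi)$, that $G\subset(\eta)$, and, after renumbering, that $\eta_q$ and $G_q$ vanish on $\Sigma$. For the last point, note that $G_q$ vanishes on $V(\xi)\cap(V(\eta)\cup\Sigma)$.

\emph{Choice of constants.} Let $m=p+q$, and let $x,y,A,B$ be indeterminates. Choose $C\ge1$ such that all $(x_iy_j)^C$ lie in both ideals $(U(x,y,A))$ and $(U(y,x,B))$. Put $N=2C$ and
\[E_0=U(x^{[N]},y,0),\qquad E_0'=U(y^{[N]},x,0).\]
List last the member of $U(x,y,A)$ that lies in $(y_q)$, and the member of $U(y,x,B)$ that lies in $(y_q,(By)_q)$ and is nonzero for $B=0$.

Let $\Gamma,\Gamma'\in GL_m(K)$ have last rows $(0,\dots,0,1)$ and $(0,\dots,0,\gamma)$, with $\gamma$ and all other rows general. Put $H_0=\Gamma E_0+\Gamma'E_0'$. The last member of $H_0$ is a nonzero polynomial on $K^m$. The other $m-1$ members are general linear combinations of polynomials whose common zero set is $V(xy)$. Hence $V(H_0)\setminus V(xy)$ is finite. So there is an integer $C'$ such that all $(x_iy_j)^{C'}$ lie in $(H_0)$ in the local ring of $K^m$ at the origin.

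\emph{The equations.} Fix $\nu>(2C+1)C'$. For $M$ large we can write $F^{[M]}=A\xi^{[N]}$ and $G^{[M]}=B\eta^{[N]}$, where now $A$ has entries in $(\xi)^\nu$ and $B$ has entries in $(\eta)^\nu$. Put
\[E=U(\xi^{[N]},\eta,A),\qquad E'=U(\eta^{[N]},\xi,B),\qquad H=\Gamma E+\Gamma'E'.\]
The last member of $H$ lies in $(\eta_q,G_q)$, so it vanishes on $\Sigma$. On $V(\eta)$ we have $E'=0$, so there $H$ vanishes exactly where $F$ does. The symmetric statement holds on $V(\xi)$. Thus $V(H,\xi\eta)=T$.

\emph{There is no bad arc.} Suppose there is one, with $\sigma=\ord\xi$ and $\rho=\ord\eta$. Since $\Gamma$ and $\Gamma'$ are invertible, $E$ and $E'$ have the same order along it. Now $E'\subset(\eta^{[N]})$ and $(\xi_i^N\eta_j)^C\in(E)$. Hence $N\rho\le C(N\sigma+\rho)$, that is, $\rho\le2C\sigma$. In the same way $\sigma\le2C\rho$. So $\mu=\min(\sigma,\rho)$ is positive, and
\[\ord H_0(\xi,\eta)\le C'(\sigma+\rho)\le(2C+1)C'\mu<\nu\mu.\]
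But $H-H_0(\xi,\eta)$ lies in the ideal generated by the entries of $A$ and $B$, so its order is at least $\nu\mu$. This contradicts the vanishing of $H$ along the arc.
\end{proof}

One equation can be saved when both sides are in a nearly triangular form.

\begin{lemma}\label{sharp}
Let $x\in R^p$ and $y\in R^q$, with $p,q\ge1$. Let $f_1,\dots,f_{p-1}\in(x)$ and $g_1,\dots,g_{q-1}\in(y)$. Assume that
\[f_{\le j}\subset(x_{\le j}),\qquad g_{\le k}\subset(y_{\le k})\]
for some nonnegative $j\in\{p-2,p-1\}$ and $k\in\{q-2,q-1\}$. Then $T=V(f,y)\cup V(x,g)$ is isolated by $p+q-1$ elements. One of them can be chosen to vanish on a given closed set $\Sigma\subset V(y)$ in each of these cases:
\begin{itemize}
\item[(a)] $q\ge2$;
\item[(b)] $\Sigma\cap V(x_{\le p-1})\subset V(f)$;
\item[(c)] $j\ge1$ and $\Sigma\subset V(x_{\le j})$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: $j=k=0$.} Then $p,q\le2$. If $p=q=1$, take $x_1y_1$. If $p=2$, write $f=b_1x_1+b_2x_2$ and put $b^*=(-b_2,b_1)$. If $q=2$, write $g=c_1y_1+c_2y_2$ and put $c^*=(-c_2,c_1)$.

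For $p=2$ and $q=1$ take $H=y_1x+fb^*$, a device of Barile \cite{ba2}. Since $\det(x,H)=f^2$, we have $V(H)=T$. In case (b), $f$ vanishes on $V(x_1)\cap(V(x_2)\cup\Sigma)$. After replacing $f$ by a power we can therefore take $b_2$ to vanish on $\Sigma$, and then $H_1$ does too. For $p=1$ and $q=2$ take $x_1y+gc^*$, which vanishes on $V(y)$.

For $p=q=2$, regard a pair $(u_1,u_2)$ as the linear form $u_1s+u_2t$. Let $H$ consist of the three coefficients of the quadratic form
\[x\cdot y+f^4(b^*)^2+g^4(c^*)^2 .\]
Then $V(H,xy)=T$. Suppose there is a bad arc, say with $\sigma\ge\rho$. The first term has order $\sigma+\rho\le2\sigma$ and the second has order at least $4\sigma$, so $4\ord g\le2\sigma$. Evaluating at $(s,t)=(-y_2,y_1)$ shows that $f^4$ divides $g^6$ along the arc, so $6\ord g\ge4\sigma$. As $\sigma>0$, this is a contradiction. On $V(y)$ the form is a square. So replacing its middle coefficient by its discriminant gives a member that vanishes on $V(y)$, and does not change $V(H)$.

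\emph{Step 2: $j=0$, $k\ge1$.} Put $\xi=y_{\le k}$, $F=g_{\le k}$ and $\eta=(g_{>k},x)$. Apply Step 1 in $R/(\xi)$ to $x,y_{>k},f,g_{>k}$. We get a tuple $G$, of the same length as $\eta$, with $V(\xi,G)=(T\cap V(\xi))\sqcup Z$ for a closed set $Z$. Both $F$ and $G$ vanish on $V(\xi,\eta)$, and $V(F,\eta)\cup V(\xi,G)=T\sqcup Z$. Lemma \ref{glue} gives $p+q-1$ elements that isolate $T$, one of which vanishes on $V(\xi)\supset\Sigma$.

\emph{Step 3: $j\ge1$.} Put $\xi=x_{\le j}$, $F=f_{\le j}$ and $\eta=(f_{>j},y)$. Obtain $G$ by applying Step 1 or Step 2 in $R/(\xi)$ to $x_{>j},y,f_{>j},g$. Then use Lemma \ref{glue} as before. In cases (a) and (b) we can take a member of $G$ to vanish on $\Sigma\cap V(\xi)$. As $y_q$ vanishes on $\Sigma$, Lemma \ref{glue} gives an element that vanishes on $\Sigma$. In case (c) choose one that vanishes on $V(\xi)$.
\end{proof}

\subsection{Arithmetical rank of linearly joined varieties}

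\begin{definition}
Fix an integer $a\ge0$, and let $X$ be a cone. An \emph{$a$-system} for $X$ is a tuple of $\dim\spn X-a$ polynomials on $\spn X$ that isolates $X$. Zero members are allowed.

Let $L\subsetneq X$ be a linear space of codimension $p$ in $\spn X$. A \emph{defining tuple} of $L$ is a tuple $x$ of $p$ polynomials on $\spn X$ with $V(x)=L$. We say that $L$ is \emph{anchored} in $X$ if $V(x_{\le p-1})\subset X$ for some defining tuple $x$.

If $\dim L=a-1$, a \emph{presentation} of $(X,L)$ is a triple $(x,f,j)$. Here $x$ is a defining tuple, $f\subset(x)$ is an $a$-system, $j\in\{p-2,p-1\}$ is nonnegative, and $f_{\le j}\subset(x_{\le j})$.
\end{definition}

For instance, $L$ is anchored in $X$ if it lies in a larger linear subspace of $X$.

\begin{lemma}\label{present}
Suppose that $X$ has an $a$-system and that $\dim L=a-1$. Let $x$ be a defining tuple of $L$.
\begin{enumerate}
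\item If $V(x_{\le p-1})\subset X$, there is a presentation $(x,f,p-1)$. If $p=2$, there is a presentation $(x,f,0)$.
\item Let $p\ge2$ and $\Sigma=V(x_{\le p-2})$. Assume that $X\cap\Sigma$ is cut out on $\Sigma$ by one polynomial $\varphi$, and that some $a$-system has a member vanishing on $\Sigma$. Then there is a presentation $(x,f,p-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, take powers of the members of any $a$-system.

For 2, let $f$ be an $a$-system in which $f_{p-1}$ vanishes on $\Sigma$. By the Nullstellensatz, some $\psi$ vanishing on $X$ agrees on $\Sigma$ with a power of $\varphi$. For $M$ large, $\psi^M\in(f)^2$ in the local ring of $\spn X$ at every point of $X$. By Nakayama's lemma, replacing $f_{p-1}$ by $f_{p-1}+\psi^M$ does not change the ideal $(f)$ in these local rings. So the new tuple is again an $a$-system, and now $V(x_{\le p-2},f_{p-1})\subset X$. A power of each remaining $f_i$ is therefore congruent modulo $(x_{\le p-2})$ to a multiple of $f_{p-1}$. Subtract these multiples, and then replace $f_{p-1}$ by a power lying in $(x)$.
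\end{proof}

\begin{proposition}\label{join}
Let $X,Y$ be cones with $\spn X\cap\spn Y=X\cap Y=L$, where $L\ne X,Y$. Let $\Sigma\subset\spn X$ be closed.
\begin{enumerate}
\item If $\dim L\ge a$ and $X,Y$ have $a$-systems, then $X\cup Y$ has an $a$-system with a member vanishing on $\Sigma$.
\item If $\dim L=a-1$ and $(X,L)$, $(Y,L)$ have presentations $(x,f,j)$, $(y,g,k)$, then $X\cup Y$ has an $a$-system. It can be chosen with a member vanishing on $\Sigma$ in each of these cases, where $p$ is the length of $x$:
\begin{itemize}
\item[(a)] $\dim\spn Y>a$;
\item[(b)] $\Sigma\cap V(x_{\le p-1})\subset X$;
\item[(c)] $j\ge1$ and $\Sigma\subset V(x_{\le j})$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\spn X=P\oplus L$ and $\spn Y=L\oplus P'$, with $\dim P=p$ and $\dim P'=q$. Extend functions to $P\oplus L\oplus P'$ by the projections. Defining tuples $x,y$ of $L$ then satisfy $V(x)=\spn Y$ and $V(y)=\spn X$. If $f,g$ are $a$-systems for $X,Y$, then $f$ vanishes on $\spn Y$, $g$ vanishes on $\spn X$, and $X\cup Y$ is open and closed in $V(f,y)\cup V(x,g)$. So 2 follows from Lemma \ref{sharp}.

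In 1, the tuples $f,g$ have lengths $p+e$ and $q+e$, where $e=\dim L-a$. Apply Lemma \ref{glue} to $\xi=x$, $\eta=y$, $F=f_{\le p}$ and $G=g_{\le q}$, with a member vanishing on $V(y)$. Then append $f_{p+i}+g_{q+i}$ for $1\le i\le e$.
\end{proof}

If $L$ lies in a component $X_k$ of $X$, we extend a defining tuple of $L$ from $\spn{X_k}$ to $\spn X$ by placing independent linear equations of $\spn{X_k}$ \emph{in front} of it. In particular, if $L$ is anchored in $X_k$, then it is anchored in $X$.

\begin{theorem}\label{general}
Let $X=X_1\cup\dots\cup X_l$ be linearly joined, with $l\ge2$. Let $m_i$ be the arithmetical rank of the ideal of $X_i$ in $\spn{X_i}$, plus the codimension of $\spn{X_i}$. Then
\[\pd(S/\Q)\ \le\ \ara\J\ \le\ \max\{m_1,\dots,m_l,\ \pd(S/\Q)+1\}.\]
The summand $1$ can be omitted if each junction of dimension $r$ is anchored in the two components that it joins. If every $X_i$ is a set-theoretic complete intersection in its span, then $\ara\J$ is $\pd(S/\Q)$ or $\pd(S/\Q)+1$.
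\end{theorem}

\begin{proof}
The lower bound is \eqref{conn}. For $a=\min\{n-m_1,\dots,n-m_l,r\}$, Proposition \ref{join}(1) and induction give an $a$-system for $X$. Add linear equations of $\spn X$ and apply Lemma \ref{bor}; this gives $\ara\J\le n-a$. Under the anchoring hypothesis, Lemma \ref{present}(1) and Proposition \ref{join}(2) allow us to replace $r$ by $r+1$. In the last assertion, $m_i=n-\dim X_i\le n-r-1$.
\end{proof}

\section{Equations of varieties of minimal degree}

Let $Y$ be an irreducible cone of minimal degree in its span. By the theorem of Del Pezzo and Bertini \cite[Theorem 0.1]{eghp}, $Y$ is a linear space, a quadric in its span, or a product $Y^0\times K^v$. In the last case $Y^0$ is the cone over the Veronese surface, or over a smooth rational normal scroll of degree at least $3$ and projective dimension $d$. We then call $Y$ a \emph{Veronese cone} or a \emph{$d$-scroll}, with vertex $K^v$. Put
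\[\alpha(Y)=\begin{cases}
v+3&\text{if $Y$ is a $d$-scroll with $d\ge3$,}\\
v+2&\text{if $Y$ is a Veronese cone and $\chr K\ne2$,}\\
\dim Y&\text{otherwise.}\end{cases}\]
Given $a$, we call $Y$ \emph{special} if it is a quadric of rank $4$ and of dimension $a$.

\begin{proposition}\label{shells}
Let $a\le\alpha(Y)$. Then $Y$ has an $a$-system. Moreover there is a family of closed subsets of $\spn Y$, called the \emph{shells} of $Y$, with the following properties.
\begin{enumerate}
\item A linear space has no shells, and a special quadric has the single shell $\spn Y$. For each shell $\Sigma$, the set $Y\cap\Sigma$ is cut out on $\Sigma$ by one polynomial. If $Y$ is not special, it has an $a$-system with a member vanishing on $\Sigma$.
\item Let $L\subset Y$ be a linear space of dimension $a-1$ that is not anchored in $Y$, and let $p$ be its codimension in $\spn Y$. Then $Y$ has shells, and $p\ge2$, with equality only if $Y$ is special. For each shell $\Sigma$ there is a defining tuple $x$ of $L$ such that $\Sigma'=V(x_{\le p-2})$ is a shell and
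\[\Sigma'=\Sigma\qquad\text{or}\qquad\Sigma\cap V(x_{\le p-1})\subset Y.\]
\end{enumerate}
\end{proposition}

\begin{proof}
We give $\dim\spn Y-\alpha(Y)$ equations for $Y$; padding with zeros gives an $a$-system. The family of shells is empty unless stated otherwise. In 2, the space $L$ is a maximal linear subspace of $Y$, so it contains the vertex. Linear spaces need no argument. In the other cases we split off the vertex, which lowers $a$ and all dimensions by the same amount. So assume that the vertex is $0$.

\emph{Quadrics $V(\varphi)$ of odd rank.} In suitable coordinates $\varphi=x_0^2+\sum_{i=1}^kz_ix_i$ and $L=V(x_0,\dots,x_k)$. The defining tuple $(\varphi,x_1,\dots,x_k)$ shows that $L$ is anchored.

\emph{Quadrics $V(\varphi)$ of rank $2k$.} Maximal linear subspaces have dimension $k$, so only $a=k+1$ matters, and then $p=k\ge2$. The shells are the spaces $N^\perp$, where $N\subset Y$ is a linear space of dimension $k-2$. If $k\ge3$, the $a$-system $(\varphi,0,\dots,0)$ has a zero member.

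Let $\Sigma=N^\perp$. If $N\subset L$, then $L$ has codimension $2$ in $\Sigma$, and we take $\Sigma'=\Sigma$. Otherwise pick $u\in N\setminus L$. By Witt's theorem there are coordinates with $\varphi=\sum z_ix_i$, $L=V(x)$ and $u^\perp=V(z_k)$. Then $V(x_{\le k-2})$ is a shell, and $\Sigma\cap V(x_{\le k-1})\subset V(z_k,x_{\le k-1})\subset Y$.

\emph{The Veronese cone} (cf.\ \cite{ba1}). This is the set of symmetric $3\times3$ matrices $(w_{ij})$ of rank at most $1$. The three equations $w_{ij}^2=w_{ii}w_{jj}$ give $w_{ij}=\pm s_is_j$, where $w_{ii}=s_i^2$. They suffice in characteristic $2$. Otherwise we add $w_{12}w_{13}w_{23}=w_{11}w_{22}w_{33}$, which allows the signs to be absorbed in the $s_i$. The space $L$ corresponds to a point of the surface, and this point lies on a conic. The conic is cut out by three linear forms and a quadric, and the tangent line cuts out the point on it. So $L$ is anchored.

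\emph{Scrolls.} We use the equations of \cite{ve,bv}. Let $e_1\le\dots\le e_d$ be the type of the scroll. Let $C_i\subset K^{e_i+1}$ be the cone parametrized by $w_{ih}=s_i^{e_i-h}t_i^h$, for $0\le h\le e_i$. Then $Y\subset C_1\times\dots\times C_d$ is the set where the vectors $(s_i,t_i)$ are pairwise dependent. The cone $C_i$ is cut out by $e_i-1$ polynomials. They are obtained by expanding $(s\,w_{i,j+1}-t\,w_{ij})^j$ for $1\le j<e_i$ and replacing $s^{j-h}t^h$ by $w_{ih}$.

If $d=1$, the group $SL_2$ moves $L$ to $C_1\cap V(w_{1e_1})$, so $L$ is anchored.

Let $d\ge2$ and $e=e_1\cdots e_d$. For $i<j$, the function $(s_it_j-s_jt_i)^e$ is induced by a polynomial $B_{ij}$ that is bihomogeneous of positive degrees in the blocks $w_i$ and $w_j$. The $2d-3$ sums $\sum_{i+j=k}B_{ij}$ cut out $Y$ in $\prod C_i$. Indeed, at a point outside $Y$, let $(s_i,t_i)$ be the first nonzero vector and $(s_j,t_j)$ the first vector independent of it. Then $B_{ij}$ is the only nonzero term of its sum. In all we have $\dim\spn Y-3$ equations.

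Every point of the projective scroll lies on a line. So only $a=3$ matters, $L$ is the cone over a line, and $p=\sum e_i+d-2\ge3$. The blocks with $e_i=1$ form a space $K^2\otimes K^\kappa$, and $GL_\kappa$ acts on it preserving $Y$. The shells are the $GL_\kappa$-translates of
\[\Sigma_0=C_1\times C_2\times0.\]
The set $\Sigma_0$ is cut out by $p-2$ equations, and $Y\cap\Sigma_0$ is cut out on it by $B_{12}$. One of our equations for $Y$ vanishes on $\Sigma_0$: take $B_{d-1,d}$ if $d\ge3$, and an equation of $C_2$ if $d=2$.

A line on the scroll either lies in a ruling or is a section of degree one, whose cone is $K^2\otimes u$ for some $u\in K^\kappa$. In the first case $d=2$, because $L$ is maximal. Then $\Sigma_0$ is the only shell, and up to $SL_2$ we have $L=\Sigma_0\cap V(w_{1e_1},w_{2e_2})$. In the second case, if $\kappa=1$, then $\Sigma_0$ is again the only shell and $L=\Sigma_0\cap V(w_{20},w_{2e_2})$. If $\kappa\ge2$, then $\Sigma=K^2\otimes\Pi$ for a plane $\Pi\subset K^\kappa$. Take $\Sigma'=K^2\otimes\Pi'$ for any plane $\Pi'$ containing $u$. Two linear forms cut out $L$ on $\Sigma'$. Either $\Pi'=\Pi$, or $\dim(\Pi\cap\Pi')\le1$ and $\Sigma\cap\Sigma'\subset Y$.
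\end{proof}

\section{Arithmetical rank of 2-linear ideals}

Let $\I\subset S$ be a proper homogeneous ideal of regularity at most $2$. By \cite[Theorem 0.4 and Corollary 0.8]{eghp}, its zero set $X$ is linearly joined, and the components $X_1,\dots,X_l$ have minimal degree in their spans. Let $\J=\rad\I$, and let $\J_i$ be the ideal of $X_i$.

\begin{theorem}\label{main}
In every characteristic, $\ara\J_i=n-\alpha(X_i)$ and
\[\ara\I=\max\{\pd(S/\J),\ \ara\J_1,\dots,\ara\J_l\}.\]
Equivalently, $\ara\I=n-a$, where $a$ is the least of the numbers $\alpha(X_i)$ and $\dim L_k+1$.
\end{theorem}

\begin{proof}
Varieties of minimal degree are Cohen--Macaulay. So $\pd(S/\J)$ is $n-r-1$ if $l\ge2$, and $n-\dim X$ if $l=1$. It is therefore enough to prove that $\ara\I=n-a$.

\medskip\noindent\emph{The upper bound.} Call a cone \emph{exceptional} if it is a special quadric, or the union of a special quadric and a linear space of dimension $a$. By Lemma \ref{bor} it suffices to prove the following claim.

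\begin{quote}
Let $X$ be a linearly joined union of varieties $X_i$ of minimal degree, with all $\alpha(X_i)\ge a$ and all junctions of dimension at least $a-1$. Then $X$ has an $a$-system. If $X$ is not exceptional and $\Sigma$ is a shell of a component $X_i$, then $X$ has an $a$-system with a member vanishing on $\Sigma$.
\end{quote}

We use induction on $l$. The case $l=1$ is Proposition \ref{shells}. For $l\ge2$ choose a leaf $Y$ of the tree, different from $X_i$ if a shell is given. Let $X'$ be the union of the other components, $L$ the junction at $Y$, and $X_k$ the neighbour of $Y$. Both $X'$ and $Y$ have $a$-systems. If $\dim L\ge a$, we conclude by Proposition \ref{join}(1).

Assume that $\dim L=a-1$. Then $(Y,L)$ has a presentation, by Proposition \ref{shells} and Lemma \ref{present}. We look for a presentation of $(X',L)$ for which one of the conditions (a), (b), (c) of Proposition \ref{join}(2) holds. Let $p$ be the codimension of $L$ in $\spn{X'}$.

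\emph{Case 1: $L$ is anchored in some component of $X'$.} Lemma \ref{present}(1) gives a presentation, and (b) holds. From now on we exclude this case.

\emph{Case 2: $X'$ is not exceptional.} Apply Proposition \ref{shells}(2) to $(X_k,L)$, using $\Sigma$ if $i=k$ and any shell of $X_k$ otherwise. Extend the resulting tuple $x$ to $\spn{X'}$. Then $\Sigma'=V(x_{\le p-2})$ is a shell of $X_k$, and $X'\cap\Sigma'=X_k\cap\Sigma'$ by Lemma \ref{tree}(3). By induction, $X'$ has an $a$-system with a member vanishing on $\Sigma'$. So Lemma \ref{present}(2) gives a presentation $(x,f,p-2)$. Here $p\ge3$, since $p=2$ would force $X'=X_k$ to be special. If $i\ne k$, then (b) holds by Lemma \ref{tree}(3). If $i=k$, then (b) or (c) holds by the choice of $x$.

\emph{Case 3: $X'$ is a special quadric.} Then $p=2$, so a presentation exists. Condition (a) holds unless $\dim\spn Y=a$. In that event $Y$ is linear and $X$ is exceptional.

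\emph{Case 4: $X'=Q\cup W$, with $Q$ special and $W$ linear of dimension $a$.} As we are not in Case 1, $L\not\subset W$. So $X_k=Q$, and $L$ and $Q\cap W$ are distinct maximal linear subspaces of $Q$. The only possible $\Sigma$ is $\spn Q$. Omitting the coordinates of the vertex of $Q$, we can write in $\spn{X'}$
\[\varphi=z_{11}z_{22}-z_{12}z_{21},\qquad Q=V(\varphi,u),\qquad W=V(z_{11},z_{12}).\]
According to its ruling, we may take $L$ to be $V(z_{11},z_{21},u)$ or $V(z_{21},z_{22},u)$.

Suppose that $L=V(z_{11},z_{21},u)$. Put
\[f=(uz_{11}+\varphi z_{21},\ uz_{12}+\varphi z_{22}),\qquad x=(f_1,\ z_{11}-u,\ z_{21}).\]
Since $z_{11}f_2-z_{12}f_1=\varphi^2$, we have $V(f)=X'$. Since $f_1\equiv u^2$ modulo $(x_2,x_3)$, we have $V(x)=L$. So $(x,f,1)$ is a presentation, once $f_2$ is replaced by a power. On $\spn Q\cap V(x_1,x_2)$ we have $z_{11}=0$ and $\varphi z_{21}=0$, hence $\varphi=0$. Thus (b) holds.

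Suppose that $L=V(z_{21},z_{22},u)$. If $Y$ is not a linear space of dimension $a$, use the leaf $W$ in place of $Y$. Since $Q\cup Y$ is not exceptional, Case 1 or Case 2 applies. If $Y$ is such a space, then with one more coordinate $u'$ we have
\[X=V(\varphi,u,u')\cup V(z_{11},z_{12},u')\cup V(z_{21},z_{22},u).\]
Take the three polynomials
\[uu',\qquad(u+\varphi)z_{11}+(u'+\varphi)z_{21},\qquad(u+\varphi)z_{12}+(u'+\varphi)z_{22}.\]
At a common zero with $\varphi\ne0$ we would get $u=u'=-\varphi$, contradicting $uu'=0$. So $\varphi=0$ at every common zero, and the zero set is $X$. The first polynomial vanishes on $\spn Q$. This proves the claim.

\medskip\noindent\emph{The lower bound.} Let $m=\ara\I$. Krull's theorem gives $m\ge n-\dim X_i$, and \eqref{conn} gives $m\ge n-\dim L_k-1$. It remains to treat a component $X_i=Y^0\times K^v$ with $\alpha(X_i)<\dim X_i$. As in \cite{bs}, we use \'etale cohomology with coefficients $\mathbb Z/\ell$, where $\ell\ne\chr K$ is prime.

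Let $\Lambda\subset K^n$ be a linear complement of the vertex $K^v$, and let $T=X\cap\Lambda$. Then $\Lambda\setminus T$ is smooth of dimension $n-v$ and is covered by $m$ affine open sets. Affine vanishing, Mayer--Vietoris and Poincar\'e duality \cite[VI.7, VI.11]{mi} give $H_c^j(\Lambda\setminus T)=0$ for $j\le n-v-m$. Since $H_c^j(\Lambda)=0$ for $j\le3$, it follows that
\begin{equation}\label{etale}
H_c^j(T)\ne0\ \Longrightarrow\ m\ge n-v-j\qquad(j=2,3).
\end{equation}
The blowup of $Y^0$ at the origin is a line bundle $\mathbb L$ over the smooth variety $P=\mathbb P(Y^0)$, and $H_c^2(\mathbb L)\cong H^0(P)$. Removing the zero section gives an exact sequence
\[H_c^2(Y^0)\to H^0(P)\xrightarrow{\ c_1(\mathbb L)\ }H^2(P)\to H_c^3(Y^0).\]

If $X_i$ is a $d$-scroll with $d\ge3$, then $H^2(P)$ has rank $2$. So $H_c^3(X_i\cap\Lambda)=H_c^3(Y^0)\ne0$. Add the other sets $X_k\cap\Lambda$ one at a time, following the tree. Each meets the previous union in a linear space, whose $H_c^3$ is zero. By Mayer--Vietoris, $H_c^3(T)$ maps onto $H_c^3(Y^0)$. So \eqref{etale} gives $m\ge n-v-3$.

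Finally let $X_i$ be a Veronese cone, with $\chr K\ne2$. The surface contains no lines. So if $l\ge2$, a junction in $X_i$ has dimension at most $v+1$, and \eqref{conn} gives $m\ge n-v-2$. If $l=1$, take $\ell=2$. Then $P=\mathbb P^2$ and $\mathbb L=\mathcal O(-2)$, so $c_1(\mathbb L)=0$ and $H_c^2(T)\ne0$. By \eqref{etale}, again $m\ge n-v-2$.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $X$ is reducible, then $\ara\I=\pd(S/\J)$ if and only if every component that is a $d$-scroll with $d\ge3$ has a vertex of dimension at least $\depth(S/\J)-3$. In particular, equality holds whenever $\depth S/\J\le3$.
\item $\I$ is a set-theoretic complete intersection if and only if $S/\J$ is Cohen--Macaulay, no component is a $d$-scroll with $d\ge3$, and, when $\chr K\ne2$, no component is a Veronese cone.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1, any other component satisfies $\alpha(X_i)\ge\dim L+1$ for each junction $L$ that it contains. For 2, $a=\dim X$ means that $\depth S/\J=\dim X$ and that $\alpha(X_i)=\dim X_i$ for all $i$.
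\end{proof}

A matrix of linear forms with two rows has a Kronecker--Weierstrass normal form, made of nilpotent, Jordan and scroll blocks; see \cite[\S2]{bcmm}. If there is no scroll block, its $2$-minors define a linearly joined union of linear spaces, and \cite{mo} applies. The remaining cases are as follows.

\begin{corollary}
Let $M$ be a matrix with two rows whose entries span the linear forms of $S$, and let $g\ge1$ be its number of scroll blocks. Then $\ara I_2(M)=n-2$ if $g=1$, and $\ara I_2(M)=n-3$ if $g\ge2$.
\end{corollary}

\begin{proof}
Fix a linear relation between the two rows. Its solutions are $0$ in a nilpotent block, and form a line in a scroll block. In a Jordan block they form a line if the relation matches the eigenvalue, and are $0$ otherwise. So $V(I_2(M))$ is the cone over a smooth scroll of projective dimension $g$, with one linear space linearly joined along a ruling for each eigenvalue. The junctions have dimension $g$. Hence $a=\min\{3,g+1\}$.
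\end{proof}

\begin{example}
Two ideals in six variables are left undecided at the end of \cite[\S3]{mo2}, where their arithmetical ranks are guessed to be $4$ and $3$. Each defines the union of a quadric and two linear spaces, and has projective dimension $3$. By Corollary \ref{cor}, both have arithmetical rank $3$. The second is the last configuration in Case 4 above; it also belongs to a family treated in \cite{bcmm}.
\end{example}

\begin{remark}
\begin{enumerate}
\item The equations produced by Lemmas \ref{bor} and \ref{glue} are in general not homogeneous. We do not claim that the value in Theorem \ref{main} is always attained by homogeneous equations.
\item For components that are not of minimal degree, we do not know whether the summand $1$ in Theorem \ref{general} can always be omitted. A test case is the ideal $(Ax,\,yx_1,\dots,yx_p)$, where $A$ is a generic $(p-1)\times p$ matrix and $p\ge3$. Its arithmetical rank is $p$ or $p+1$.
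\end{enumerate}
\end{remark}

\end{document}
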